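# Long-range symmetric exclusion across a general barrier: classification of hydrodynamic limits and rates of convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study symmetric exclusion on $\mathbb Z^d$ with a finite-variance jump law. The bonds crossing a hyperplane are multiplied by arbitrary bounded factors, periodic along the hyperplane with period $o(n)$. We show that a single effective conductance decides whether a hydrodynamic limit exists and which transmission condition it satisfies. No entropy bound is assumed. We obtain rates of convergence, with optimal exponents for the one-dimensional slow barrier. In dimension $d\ge2$ we find a second phase transition, driven by sparse fast bonds, and compute its Robin coefficient.

## 1. Previous results and what is new

The best previous results that I know of are the following.

* Cardoso, Gonçalves and Jiménez-Oviedo [1] treat $d=1$ and finite variance, with a fixed set of crossing bonds slowed by $\alpha n^{-\beta}$. The limit is the heat equation if $\beta<1$ or if one crossing bond stays fast. Otherwise it has a Robin condition ($\beta=1$) or a Neumann condition ($\beta>1$). They assume the entropy bound $H(\mu_n|\nu_a)\le Cn$, which excludes even a step profile.
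* Their sequel [2] treats $\mathbb Z^d$, with jumps along the axes at rate proportional to $|z|^{-1-\gamma}$, $\gamma\ge2$, and all crossing bonds slowed equally. It obtains free and Neumann limits, with the entropy bound weakened or dropped. It does not obtain the Robin limit. The authors state that they could not remove the bound in that regime even for $d=1$.
* For nearest-neighbour jumps on a torus, the three regimes are due to Franco, Gonçalves and Neumann [3] for a slow bond, and to Franco and Tavares [4] for a smooth membrane.
* These results give no rates. For one nearest-neighbour particle and $\beta=1$, Erhard, Franco and da Silva [5] prove the rate $n^{-1/2+o(1)}$ in the bounded Lipschitz metric, and expect it to be sharp.

This paper proves the following.

1. A necessary and sufficient condition for the hydrodynamic limit, in every dimension, for general barriers and with no entropy bound (Theorem 2). This settles the Robin case left open in [2].
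2. Rates of convergence (Theorems 1 and 2), whose exponents are optimal for the model of [1] (Corollary 3).
3. The rate $n^{-1+o(1)}$ in the problem of [5], so the exponent $1/2$ there is not sharp (Corollary 4).
4. For $d\ge2$, the critical density of fast bonds and the resulting Robin coefficient (Theorem 5).

For $d\ge2$ our barrier is flat and periodic. Curved and random barriers are not treated.

The reduction to one particle follows Nagy [6] and Faggionato [7]. The one-particle estimate uses Tartar's oscillating test functions, the frequency cutoff of Birman and Suslina [8], and the Aubin–Nitsche idea of squaring an energy error. Theorem 5 is a lattice counterpart of the Neumann sieve [9], for which continuum operator estimates are proved in [10].

## 2. Model and results

### Dynamics

Let $p$ be a symmetric probability on $\mathbb Z^d\setminus\{0\}$ whose support generates $\mathbb Z^d$. Let $Z$ contain exactly one of each pair $\pm z\neq0$, chosen with $z_d\ge0$. Put $m=\sum_{z\in Z}z_dp(z)$. We take $n\ge3$ and consider two cases.

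**(F)** $p$ has finite variance. Put
$$V=1,\qquad D=\sum_{z\in Z}p(z)zz^T,\qquad \delta_n=\sum_zp(z)|z|^2\min(|z|/n,1).$$

**(L)** $\sum_{|z|>r}p(z)=O(r^{-2})$ and $\sum_{z\in Z,|z|\le r}p(z)zz^T=D\log r+O(1)$, with $D$ positive definite. Put $V=\log n$ and $\delta_n=1/\log n$. This includes the case $\gamma=2$ of [2].

A bond $\{x,y\}$ is *crossing* if $x_d<0\le y_d$. Fix $K\ge1$. A *barrier of period* $\ell=\ell_n$ is a function $a_n$ from bonds to $[0,K]$ that equals $1$ on non-crossing bonds and is invariant under $\ell\mathbb Z^{d-1}\times\{0\}$. For $d=1$ periodicity is no restriction, and we take $\ell=1$.

Put $c_n(x,y)=a_n(x,y)p(y-x)$. The process $\eta_t\in\{0,1\}^{\mathbb Z^d}$ exchanges the occupations of $x$ and $y$ at rate $(n^2/V)c_n(x,y)$.

We identify a lattice function $v$ with the function $u\mapsto v(\lfloor nu\rfloor)$ on $\mathbb R^d$. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mathbb R^d)$. Let $\Pi$ be the orthogonal projection onto lattice functions, which averages over cells of side $1/n$. The pairing $\langle\eta,G\rangle$ differs from $n^{-d}\sum_x\eta(x)G(x/n)$ by $o(1)$ for $G\in C_c(\mathbb R^d)$, and by $O(1/n)$ if $G$ is also Lipschitz.

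The one-particle generator
$$A_nv(u)=\frac{n^2}{V}\sum_{z}c_n(\lfloor nu\rfloor,\lfloor nu\rfloor+z)\,[v(u+z/n)-v(u)]$$
is bounded on $L^1$ and $L^2$, is self-adjoint, and commutes with $\Pi$. Put $P^n_t=e^{tA_n}$.

### The limit equation

Write $u=(u',u_d)$, $\Gamma=\{u_d=0\}$ and $[F]=F(\cdot,0^+)-F(\cdot,0^-)$. For $0\le\lambda<\infty$ consider the Dirichlet form
$$\mathcal E^\lambda(F)=\int_{\mathbb R^d\setminus\Gamma}\nabla F\cdot D\nabla F+\lambda\int_\Gamma[F]^2,\qquad F\in H^1(\mathbb R^d\setminus\Gamma).$$
For $\lambda=\infty$ take only the first term, on $H^1(\mathbb R^d)$. Let $L^\lambda$ be the generator and $P_t^\lambda$ the semigroup, extended to $L^\infty$ by duality. Then $\rho_t=P_t^\lambda g$ is the semigroup solution of
$$\partial_t\rho=\nabla\cdot D\nabla\rho\ \text{ off }\Gamma,\qquad e_d\cdot D\nabla\rho(\cdot,0^\pm)=\lambda[\rho],\qquad\rho_0=g.$$
The value $\lambda=0$ gives Neumann conditions, and $\lambda=\infty$ gives the free heat equation.

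### Effective conductance

A *layer* is a set $\{x_d=k\}$. For a periodic lattice function $v$, let $\bar v(k)$ be its mean over layer $k$, and let
$$E(v)=\sum_{z\in Z}\sum_{k\in\mathbb Z}\overline{c_n(\cdot,\cdot+z)(\Delta_zv)^2}(k),\qquad\Delta_zv=v(\cdot+z)-v.$$
Call a periodic $\phi$ *admissible* if $\bar\phi\equiv0$ and $\sum_k\overline{\phi^2}(k)<\infty$. Define
$$\mathcal C_n=\inf_{\phi\text{ admissible}}E(\mathbf 1_{x_d\ge0}+\phi),\qquad\lambda_n=\frac nV\,\mathcal C_n .$$

For a periodic function $\Phi(x,z)$, write
$${\sum}^\times\Phi=\sum_{z\in Z,\,|z|\le n}\ \sum_{k=-z_d}^{-1}\overline{c_n(\cdot,\cdot+z)\Phi(\cdot,z)}(k).$$
This is a rate-weighted sum over crossing bonds, per unit area. Put $B={\sum}^\times|z|$ and
$$\varepsilon_n=\delta_n+\frac{V^2\ell}{n}+\frac{B}{1+\lambda_n},\qquad\varepsilon_n(\lambda)=\varepsilon_n+\Big|\frac1{1+\lambda_n}-\frac1{1+\lambda}\Big|.$$
Constants $C$ depend only on $d,p,K$ and on any indicated subscripts.

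### Results

**Theorem 1.** For every barrier, every $\lambda\in[0,\infty]$ and every $t>0$, in operator norm on $L^2(\mathbb R^d)$,
$$\|(1-A_n)^{-1}\Pi-(1-L^\lambda)^{-1}\|\le C\varepsilon_n(\lambda),\qquad\|P^n_t\Pi-P_t^\lambda\|\le C_t\,\varepsilon_n(\lambda).$$
In case (F), for every barrier,
$$\varepsilon_n\le C\Big(\frac\ell n+\inf_{r\ge1}\Big\{\frac rn+\sum_{|z|>r}p(z)|z|^2\Big\}\Big).\tag{2.1}$$

**Theorem 2.** Assume $\varepsilon_n\to0$. By (2.1), this holds in case (F) for all barriers with $\ell_n=o(n)$, hence for all barriers if $d=1$.

(a) Suppose $\lambda_n\to\lambda\in[0,\infty]$. Let $g:\mathbb R^d\to[0,1]$ be measurable, and suppose $\langle\eta_0,G\rangle\to\langle g,G\rangle$ in probability for all $G\in C_c(\mathbb R^d)$. Then for all such $G$ and all $T$,
$$\sup_{t\le T}|\langle\eta_t,G\rangle-\langle P_t^\lambda g,G\rangle|\to0\quad\text{in probability.}$$

(b) If $\lambda_n$ has no limit in $[0,\infty]$, the process started from $\mathbf 1_{x_d<0}$ has no hydrodynamic limit at any $t>0$.

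(c) Let $\eta_0$ have independent coordinates with means $\Pi g$. The profile $g$ may depend on $n$, so all deterministic configurations are included. For bounded, compactly supported $G$, any $t>0$ and any $\lambda$,
$$\|\langle\eta_t,G\rangle-\langle P_t^\lambda g,G\rangle\|_{L^2(\mathbb P)}\le C_{t,G}\Big(n^{-d/2}+\varepsilon_n(\lambda)\log^{d/4}\big(2+1/\varepsilon_n(\lambda)\big)\Big).$$
If $g-a\in L^2$ for a constant $a$, the logarithmic factor can be replaced by $\|g-a\|$.

**Corollary 3.**

(i) If $d=1$ and (F) holds, then $\lambda_n=n\sum_{x<0\le y}c_n(x,y)$. In particular, the hydrodynamic limit of [1] holds without the entropy bound.

(ii) In any dimension, under (F) or (L), let $a_n=\alpha_n$ on all crossing bonds. Then $\lambda_n=m\alpha_nn/V$ and $\varepsilon_n\le C\delta_n$. The Robin regime is therefore $\alpha_n\asymp1/n$ under (F) and $\alpha_n\asymp(\log n)/n$ under (L).

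(iii) In (ii) take $d=1$, $p(z)\propto|z|^{-1-\gamma}$ with $\gamma>2$, and $\alpha_n=\alpha n^{-\beta}$. With $\lambda=\lim\lambda_n$, the error in Theorem 2(c) is at most $n^{-\vartheta+o(1)}$, where
$$\vartheta=\min\{1/2,\ \gamma-2,\ |\beta-1|\}$$
and the last entry is omitted if $\beta=1$. None of the three entries can be improved in general.

**Corollary 4.** Let $d=1$, $p(\pm1)=1/2$ and $\alpha_n=\alpha/n$. Fix $t>0$ and $u\ne0$. Let $X_t$ be the position of a single particle started at $\lfloor nu\rfloor$. The bounded Lipschitz distance between the law of $X_t/n$ and $P_t^{\alpha/2}(u,\cdot)$ is $O(n^{-1}\log^{1/4}n)$. As in [5], test functions may jump at $0$.

**Theorem 5.** Let $d\ge2$ and assume (F). Fix a crossing bond $\{x^*,y^*\}$ with $p_*=p(y^*-x^*)>0$. Let $\ell\to\infty$ with $\ell=o(n)$. Put $a_n=1$ on the translates of this bond by $\ell\mathbb Z^{d-1}\times\{0\}$, and $a_n=\alpha_n\in[0,1]$ on the other crossing bonds. Suppose that $n\alpha_n\to\alpha\in[0,\infty]$ and that, for some $\nu\in[0,\infty]$,
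$$\frac n{\ell\log\ell}\to\nu\quad(d=2),\qquad\frac n{\ell^{d-1}}\to\nu\quad(d\ge3).$$
Then Theorem 2(a) holds with $\lambda=m\alpha+\nu c_*$, where
$$c_*=\frac\pi2\sqrt{\det D}\quad(d=2),\qquad c_*=\Big(\frac1{p_*}+\mathcal G(x^*)+\mathcal G(y^*)\Big)^{-1}\quad(d\ge3).$$
Here $\mathcal G(x)$ is the expected total time spent at $x$ by the walk with rates $p$, started at $x$, with crossing jumps suppressed.

Thus the Robin coefficient is in general not the total crossing rate. For $d=2$ it does not even depend on which bond is left open.

## 3. Preliminaries

We drop the index $n$ from $\delta,\varepsilon,\mathcal C$. Since $\varepsilon\ge1/n$, we may assume that $n$ is large. Unless indicated otherwise, sums over $z$ now run over $Z$.

Put $p_n(z)=V^{-1}p(z)\mathbf 1_{|z|\le n}$ and $D_n=\sum p_n(z)zz^T$. Then
$$\begin{gathered}\sum p_n|z|^2\le C,\qquad (V/n)^{1/2}\sum p_n|z|^{5/2}\le C\delta^{1/2},\qquad V\delta\le C,\\ |D_n-D|+\frac1n\sum p_n|z|^3+\frac nV\sum_{|z|>n}p|z|\le C\delta.\end{gathered}\tag{3.1}$$
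Under (F) this follows from the definition of $\delta$ and Cauchy–Schwarz. Under (L) it follows by dyadic summation.

Write $\nabla_zv=n(v(\cdot+z/n)-v)$ and $\partial_z=z\cdot\nabla$. Let $\Sigma_z=\{-z_d/n\le u_d<0\}$, the strip from which a jump $z$ crosses. Let $\|\cdot\|_\Gamma$ be the norm of $L^2(\mathbb R^{d-1})$, which is the absolute value if $d=1$. We also regard layer means as functions of $s=u_d$, so that $\int\bar v\,ds=n^{-1}\sum_k\bar v(k)$.

### Lattice estimates

Write $e_i$ as a sum of steps in the support of $p$. If the steps are ordered by decreasing last coordinate, the path never goes below both of its endpoints. In the reverse order it never goes above both. Hence every non-crossing nearest-neighbour bond is spanned by a path of bounded length in its own half-space. By Cauchy–Schwarz:

**(P)** In each half-space, the nearest-neighbour energy is at most $C$ times the $p$-energy. Only a fixed finite set of jumps is needed. The same holds per unit area for periodic functions.

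Let $E^\circ$ be the non-crossing part of $E$. For admissible $\phi$,
$$\sum_k\overline{\phi^2}(k)\le C\ell^2E^\circ(\phi),\qquad\sup_k\overline{\phi^2}(k)\le C\ell E^\circ(\phi).\tag{3.2}$$
The first bound is Poincaré's inequality in each layer, together with (P). The second follows from the first and the inequality $\sup f^2\le2\|f\|_{\ell^2}\|f(\cdot+1)-f\|_{\ell^2}$ on vertical half-lines. By (3.2) and the Lax–Milgram lemma, the infimum defining $\mathcal C$ is attained.

For a lattice function $v\in L^2$, put
$$N(v)^2=\|v\|^2+\sum_i\|\nabla_{e_i}v\|^2_{L^2(\Sigma_{e_i}^c)}.$$
If $y_d\ge0$ and $r\ge\max(|y|,1/n)$, then
$$\begin{gathered}\|v(\cdot+y)-v\|_{L^2(u_d>0)}\le CrN(v),\\ \|v(\cdot+y',y_d)-v(\cdot,0^+)\|_\Gamma\le Cr^{1/2}N(v),\qquad\sup_s\|v(\cdot,s)\|_\Gamma\le CN(v).\end{gathered}\tag{3.3}$$
The mirror statements hold in the lower half-space.

The first bound follows by telescoping, since $v(u+y)$ is the value of one of $2^d$ lattice translates of $v$. Vertical telescoping gives
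$$\|v(\cdot,s)-v(\cdot,s')\|_\Gamma\le(|s-s'|+1/n)^{1/2}N(v)$$
for $s,s'$ on the same side. Averaging over $s'$ in a unit interval gives the third bound. For the second, move both terms vertically to a height $s\in(0,r)$, average the square over $s$, and use the first bound.

### A frequency cutoff

Let $S$ be the orthogonal projection onto functions whose Fourier transform in $u'$ is supported in $[-\pi n/\ell,\pi n/\ell]^{d-1}$. Call these functions *band-limited*. For $d=1$, $S$ is the identity.

If $f_1,f_2\in L^2(\mathbb R^{d-1})$ are band-limited and $b$ is bounded and $(\ell/n)$-periodic, then
$$\int bf_1f_2=\bar b\int f_1f_2.\tag{3.4}$$
Indeed, the Fourier transform of $f_1f_2$ is continuous and vanishes at the nonzero points of $(2\pi n/\ell)\mathbb Z^{d-1}$. So the periodization of $f_1f_2$ is constant.

For lattice functions,
$$\|(1-S)v\|\le C(\ell/n)N(v).\tag{3.5}$$
To see this, average the translates of $v$ over $y'\in[-\ell/n,\ell/n]^{d-1}$. By (3.3) this changes $v$ by at most $C(\ell/n)N(v)$. The multiplier of this average has modulus at most $1/\pi$ outside the band.

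### The continuum problem

Let $R^\lambda=(1-L^\lambda)^{-1}$, $\|f\|\le1$, $F=R^\lambda f$ and $J=[F]$. Uniformly in $\lambda$,
$$\|F\|_{H^2(\mathbb R^d\setminus\Gamma)}+\sup_s\|\nabla F(\cdot,s)\|_\Gamma+(1+\lambda)\|J\|_\Gamma+(1+\lambda)^{1/2}\|\nabla'J\|_\Gamma\le C.\tag{3.6}$$
The terms with $J$ are absent if $\lambda=\infty$.

To prove this, test the equation with $F$ and with second tangential difference quotients of $F$. This bounds $\|F\|$, $\mathcal E^\lambda(F)$ and $\mathcal E^\lambda(\partial_iF)$ for $i<d$. The equation then bounds $\partial_d^2F$. The remaining bounds follow from the trace theorem and the natural boundary condition
$$q:=e_d\cdot D\nabla F(\cdot,0^\pm)=\lambda J.$$

For two solutions $F_i=R^{\lambda_i}f_i$, Green's formula gives
$$\langle f_2,F_1\rangle-\langle f_1,F_2\rangle=\int_\Gamma(q_2J_1-q_1J_2).$$
With (3.6), this yields
$$\|R^{\lambda_1}-R^{\lambda_2}\|\le C\,|(1+\lambda_1)^{-1}-(1+\lambda_2)^{-1}|.\tag{3.7}$$

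The linear involution $\sigma u=u-2u_dDe_d/D_{dd}$ fixes $\Gamma$ pointwise, exchanges the half-spaces and preserves $\mathcal E^\lambda$. Functions that are even under $\sigma$ have no jump, so $P_t^\lambda=P_t^\infty$ on them. Hence, for integrable $G\ge0$,
$$0\le P_t^\lambda G\le P_t^\infty(G+G\circ\sigma),\qquad\int P_t^\lambda G=\int G.\tag{3.8}$$

Finally, a shear fixing $\Gamma$ and preserving $u_d$ makes $D$ block diagonal. So odd functions of $u_d$ evolve by the half-line heat equation with boundary condition $D_{dd}F'(0)=2\lambda F(0)$. Its classical solution gives, for $u_d>0$,
$$P_t^\lambda\mathbf 1_{u_d<0}(u)=\int_0^\infty(1-e^{-2\lambda s/D_{dd}})\,\varphi_t(u_d+s)\,ds,\tag{3.9}$$
where $\varphi_t$ is the centred Gaussian density of variance $2D_{dd}t$.

## 4. Proof of Theorem 1

### Step 1. Removing jumps longer than $n$

For the operator bounds we may assume $\varepsilon\le1$. By (3.1), deleting the jumps with $|z|>n$ changes $A_n$, and hence its resolvent, by $O(\delta)$.

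Let $\lambda'=n\mathcal C'/V$ be the coefficient of the truncated model. Use its minimizer as a competitor for $\mathcal C$. By (3.2),
$$0\le\lambda_n-\lambda'\le C\frac nV\sum_{|z|>n}p(z)(|z|+\ell^2\mathcal C')\le C\delta(1+\lambda').$$
So truncation changes $(1+\lambda_n)^{-1}$ by $O(\delta)$, and changes $\varepsilon$ by a bounded factor.

By (3.7), it suffices to prove the resolvent bound for the truncated model, with $\lambda=n\mathcal C/V$ its own coefficient. Steps 2–6 concern this model.

Put $a_z(u)=a_n(\lfloor nu\rfloor,\lfloor nu\rfloor+z)$. For families $j=(j_z)_{z\in Z}$ of functions, set
$$(j,j')_n=\sum p_n(z)\int a_zj_zj_z',\qquad|j|_n^2=(j,j)_n.$$
The quadratic form of $1-A_n$ is $Q(v)=\|v\|^2+|\nabla_\bullet v|_n^2$, where $\nabla_\bullet v=(\nabla_zv)_z$. By (P), lattice functions satisfy
$$N(v)^2\le CVQ(v).\tag{4.1}$$

### Step 2. The corrector

Let $w=\mathbf 1_{x_d\ge0}+\phi$ be the minimizer. Then $\nabla_zw=\nabla_z\phi+n\mathbf 1_{\Sigma_z}$, and
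$$\sum p_n(z)\int\overline{a_z(\nabla_zw)^2}\,ds=\lambda,\qquad\int\overline{\phi^2}\,ds\le CV(\ell/n)^2\lambda\le C\varepsilon^2\lambda.\tag{4.2}$$

The Euler–Lagrange equation says that $E(w,\psi)=0$ for all admissible $\psi$. Thus $A_nw$ is constant on each layer. Taking $\psi=\phi$ gives ${\sum}^\times\Delta_zw=\mathcal C$. On non-crossing bonds, $\Delta_zw$ has zero layer means. Therefore, for any lattice function $b$ of the last coordinate alone,
$$-\int(A_nw)(s)\,b(s)\,ds=\frac nV{\sum}^\times\Delta_zw\,\Delta_zb.\tag{4.3}$$

By (3.1) and (3.2),
$$B\le CV,\qquad{\sum}^\times|z|(\Delta_z\phi)^2\le CV\ell\,\mathcal C.\tag{4.4}$$
Since $\Delta_zw=1+\Delta_z\phi$ on crossing bonds,
$$Y:={\sum}^\times|z|(\Delta_zw)^2\le2B+CV\ell\,\mathcal C\le C(1+\lambda)\varepsilon.$$
Define
$$\tau=\sum p_n(z)|z|\int_{-z_d/n}^0\overline{a_z|\nabla_zw|}\,ds=\frac1V{\sum}^\times|z||\Delta_zw|.$$
Cauchy–Schwarz gives $\tau\le(BY)^{1/2}/V$. Using first $B\le(1+\lambda)\varepsilon$ and then $B\le CV$, we get
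$$\tau\le C(1+\lambda)\varepsilon,\qquad V\tau^2\le C(1+\lambda)\varepsilon.\tag{4.5}$$

We can now prove (2.1), for which the assumption $\varepsilon\le1$ is not needed. On crossing bonds with $|z|\le r$, use $1\le2(\Delta_zw)^2+2(\Delta_z\phi)^2$. Under (F), (4.4) gives
$$B\le2r\,\mathcal C+C\ell\,\mathcal C+K\sum_{|z|>r}p|z|^2.$$
Also $\mathcal C\le\lambda_n/n$ and $\delta\le C(r/n+\sum_{|z|>r}p|z|^2)$. Together these give (2.1).

### Step 3. An approximate solution

Let $R_n=(1-A_n)^{-1}\Pi$. By (3.5), (3.6) and (4.1), both $(1-S)R_n$ and $(1-S)R^\lambda$ have norm $O(\varepsilon)$. Since $R_n-R^\lambda$ is self-adjoint, it suffices to prove
$$\langle f,R_nf\rangle=\langle f,R^\lambda f\rangle+O(\varepsilon)\qquad\text{for }f=Sf,\ \|f\|\le1.\tag{4.6}$$

Let $F=R^\lambda f$ and $J=[F]$. Both are band-limited, since $R^\lambda$ commutes with tangential translations. So (3.4) can be applied on each horizontal plane. Regard $J$ as a function on $\mathbb R^d$ independent of $u_d$, and put
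$$U=F+J\phi.$$
By (3.4), (3.6) and (4.2), $\|J\phi\|\le C\varepsilon$.

Define
$$h_z(u)=\begin{cases}\partial_zF(u),&u_d\ge0,\\0,&u\in\Sigma_z,\\\partial_zF(u+z/n),&u_d<-z_d/n.\end{cases}$$
Then $\nabla_\bullet U=j+r^1+r^2+r^3$, where $j_z=h_z+J\nabla_zw$ and
$$r_z^1=\mathbf 1_{\Sigma_z^c}(\nabla_zF-h_z),\qquad r_z^2=\phi(\cdot+z/n)\nabla_zJ,\qquad r_z^3=\mathbf 1_{\Sigma_z}(\nabla_zF-nJ).$$

Taylor's formula gives $\|r_z^1\|\le C|z|^2/n$. By (3.4), (3.6) and (4.2), $\|r^2_z\|\le C|z|\varepsilon$. On $\Sigma_z$,
$$r_z^3=n[F(u+z/n)-F(u',0^+)]+n[F(u',0^-)-F(u)],$$
so $\|r^3_z(\cdot,s)\|_\Gamma\le C|z|$ by (3.6). Since $\Sigma_z$ has width $z_d/n$, (3.1) gives
$$|r^1|_n^2+|r^3|_n^2\le C\delta,\qquad|r^2|_n\le C\varepsilon.\tag{4.7}$$

### Step 4. Its energy

Off $\Sigma_z$ we have $a_z=1$ and $\overline{\nabla_zw}=0$. So $(h,J\nabla_\bullet w)_n=0$ by (3.4). Hence, by (3.4) and (4.2),
$$|j|_n^2=\int\nabla F\cdot D_n\nabla F+\lambda\|J\|_\Gamma^2=\mathcal E^\lambda(F)+O(\delta).$$

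The three cross terms are $O(\varepsilon)$.

* We have $\|J\nabla_z\phi\|\le2n\|J\phi\|\le Cn\varepsilon$. Thus $|(j,r^1)_n|\le C\sum p_n(|z|+n\varepsilon)|z|^2/n\le C\varepsilon$.
* By (4.7), $|(j,r^2)_n|\le C\varepsilon$.
* By (3.4), (3.6) and (4.5), $|(j,r^3)_n|\le C\tau\|J\|_\Gamma\le C\varepsilon$.

Since $\|F\|^2+\mathcal E^\lambda(F)=\langle f,F\rangle$, we obtain $Q(U)=\langle f,F\rangle+O(\varepsilon)$.

Now put $W=\Pi U$. The projection $\Pi$ commutes with $\nabla_z$ and with multiplication by lattice functions, so it is orthogonal for $Q$. Poincaré's inequality on cells, together with (3.4), gives
$$\|(1-\Pi)F\|+|(1-\Pi)h|_n\le C/n,\qquad|(J-\Pi J)\nabla_\bullet w|_n^2\le Cn^{-2}\lambda\|\nabla'J\|^2_\Gamma\le Cn^{-2}.$$
With (4.7), this shows $Q(U-W)\le C\varepsilon$. Therefore
$$Q(W)=\langle f,F\rangle+O(\varepsilon),\qquad\langle f,W\rangle=\langle f,F\rangle+O(\varepsilon).\tag{4.8}$$

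### Step 5. Its residual

Let $v$ be a lattice function with $Q(v)\le1$, so that $N(v)\le CV^{1/2}$. We claim that
$$(h,\nabla_\bullet v)_n=-\langle L^\lambda F,v\rangle-\lambda\langle J,[v]\rangle_\Gamma+O(\varepsilon^{1/2}),\tag{4.9}$$
$$(J\nabla_\bullet w,\nabla_\bullet v)_n=\lambda\langle J,[v]\rangle_\Gamma+O(\varepsilon^{1/2}).\tag{4.10}$$

*Proof of (4.9).* Put $M_zv=\int_0^1v(\cdot+tz/n)\,dt$, so that $\nabla_zv=\partial_zM_zv$. Integration by parts gives
$$\int_{u_d>0}h_z\nabla_zv=-\int_{u_d>0}\partial_z^2F\,M_zv-z_d\int_\Gamma\partial_zF(\cdot,0^+)\,M_zv(\cdot,0^+).$$
By (3.3), replacing $M_zv$ by $v$ in both terms costs at most $C|z|^2(|z|/n)^{1/2}V^{1/2}$.

The lower half-space contributes $\int_{u_d<0}\partial_{-z}F\,\nabla_{-z}v$, which is treated in the same way. Its boundary term has the opposite sign.

Now sum against $p_n$. By (3.1) the total error is $O(\delta^{1/2})$. Replacing $D_n$ by $D$ costs $C\delta V^{1/2}\le C\delta^{1/2}$. The boundary condition $q=\lambda J$ gives (4.9).

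*Proof of (4.10).* By the product rule and summation by parts, the left side equals $-\int(A_nw)Jv-X(v)$, where
$$X(v)=\sum p_n(z)\int a_z\,\nabla_zw\,\nabla_zJ\;v(\cdot+z/n).$$

Apply (4.3) with $b(s)=\langle J,v(\cdot,s)\rangle_\Gamma$. On a crossing bond, (3.3) gives
$$\Delta_zb=\langle J,[v]\rangle_\Gamma+O\big(\|J\|_\Gamma(V|z|/n)^{1/2}\big).$$
Since ${\sum}^\times\Delta_zw=\mathcal C$, the integral $-\int(A_nw)Jv$ equals $\lambda\langle J,[v]\rangle_\Gamma$ up to an error of at most
$$C\|J\|_\Gamma\Big(\frac nV\Big)^{1/2}{\sum}^\times|z|^{1/2}|\Delta_zw|\le\frac{C(B\lambda)^{1/2}}{1+\lambda}\le C\varepsilon^{1/2}.$$

It remains to bound $X(v)$. For any $\tilde v\in L^2$, Cauchy–Schwarz, (3.4) and (4.2) give
$$|X(\tilde v)|\le C\lambda^{1/2}\|\nabla'J\|_\Gamma\|\tilde v\|\le C\|\tilde v\|.$$
So $X((1-S)v)=O(\varepsilon)$ by (3.5).

In $X(Sv)$, (3.4) replaces $a_z\nabla_zw$ by its layer mean, which vanishes off $\Sigma_z$. By (3.3), (3.6) and (4.5),
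$$|X(Sv)|\le C\tau\|\nabla'J\|_\Gamma V^{1/2}\le C\varepsilon^{1/2}.$$
This proves (4.10).

### Step 6. The resolvent bound

Add (4.9) and (4.10), and use (4.7) and $F-L^\lambda F=f$. For every lattice function $v$ with $Q(v)\le1$,
$$Q(W,v)=Q(U,v)=\langle f,v\rangle+O(\varepsilon^{1/2}).$$
Since $Q(R_nf,v)=\langle f,v\rangle$, it follows that $Q(R_nf-W)\le C\varepsilon$. On the other hand,
$$Q(R_nf-W)=\langle f,R_nf\rangle-2\langle f,W\rangle+Q(W).$$
With (4.8), this proves (4.6).

### Step 7. The semigroup bound

Return to the untruncated model. Bounded self-adjoint operators satisfy $\|e^{isH_1}-e^{isH_2}\|\le|s|\,\|H_1-H_2\|$. By Fourier inversion, for $\chi\in C_c^\infty(\mathbb R)$,
$$\|\chi(R_n)-\chi(R^\lambda)\|\le C_\chi\,\varepsilon_n(\lambda).\tag{4.11}$$
Choose $\chi$ with $\chi(r)=e^{t(1-1/r)}$ on $(0,1]$ and $\chi(0)=0$. Then $\chi(R_n)=P^n_t\Pi$ and $\chi(R^\lambda)=P_t^\lambda$. ∎

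## 5. Proof of Theorem 2

Let $G$ be bounded with compact support. By linearity we may take $G\ge0$.

**An $L^1$ estimate.** The functions $P^n_t\Pi G$ and $P_t^\lambda G$ are nonnegative and have the same integral. By the Gaussian bound (3.8), for every $r>0$,
$$\|P_t^n\Pi G-P_t^\lambda G\|_1=2\int(P_t^\lambda G-P_t^n\Pi G)^+\le Cr^{d/2}\|P_t^n\Pi G-P_t^\lambda G\|+C_{t,G}\,e^{-c_{t,G}r^2}.$$
Theorem 1 and the choice $r^2=c_{t,G}^{-1}\log(2+1/\varepsilon_n(\lambda))$ give
$$\|P_t^n\Pi G-P_t^\lambda G\|_1\le C_{t,G}\,\varepsilon_n(\lambda)\log^{d/4}(2+1/\varepsilon_n(\lambda)).\tag{5.1}$$

**The noise.** For a summable lattice function $v$, the exclusion generator maps $\langle\eta,v\rangle$ to $\langle\eta,A_nv\rangle$. The corresponding quadratic variation has rate at most $n^{-d}\langle v,-A_nv\rangle$. Dynkin's formula extends from finitely supported to summable $v$, because $A_n$ is bounded on $L^1$.

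Thus $s\mapsto\langle\eta_s,P^n_{t-s}\Pi G\rangle$ is a martingale. For any initial law,
$$\mathbb E\big(\langle\eta_t,G\rangle-\langle\eta_0,P_t^n\Pi G\rangle\big)^2\le n^{-d}\int_0^t\langle P^n_s\Pi G,-A_nP^n_s\Pi G\rangle\,ds\le\tfrac12n^{-d}\|G\|^2.\tag{5.2}$$

**Part (c).** The variable $\langle\eta_0,P_t^n\Pi G\rangle$ has mean $\langle g,P_t^n\Pi G\rangle$ and variance at most $n^{-d}\|G\|^2$. Combine this with (5.1) and (5.2).

Both semigroups conserve mass, so the bias also equals $\langle g-a,(P_t^n\Pi-P_t^\lambda)G\rangle$. If $g-a\in L^2$, Theorem 1 bounds it directly.

**Part (a).** Since $0\le\eta_0\le1$, the convergence at time $0$ extends to all integrable test functions, and in particular to $P_t^\lambda G$. Then (5.1) and (5.2) give convergence at each fixed $t$.

For uniformity in $t$, it suffices to take $G\in C_c^\infty$. We have $\|A_nG\|_1\le C_G$. Without the barrier this follows from Taylor's formula and (3.1). The barrier adds at most
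$$Cn\sum p_n(z)\int_{\Sigma_z}|\nabla_zG|+C_G\delta\le C_G.$$
So $\langle\eta_t,G\rangle$ is the sum of a uniformly Lipschitz function of $t$ and a martingale of variance $O(n^{-d})$. Doob's inequality and a finite grid of times finish the proof.

**Part (b).** Apply (a) along two subsequences on which $\lambda_n$ has different limits. The two profiles differ at every $t>0$, because (3.9) is strictly increasing in $\lambda$. ∎

## 6. Proofs of the corollaries

### Corollary 3

If $\ell=1$, the only admissible function is $0$. So $\mathcal C_n$ is the total crossing rate per unit area, which gives the formulas for $\lambda_n$.

**(i)** In the model of [1], one fast crossing bond with positive $p$ gives $\lambda_n\ge cn\to\infty$. Otherwise $\lambda_n=m\alpha n^{1-\beta}$. Since $D$ is half the variance $\sigma^2$ of $p$, the coefficient at $\beta=1$ is $\lambda/D=2m\alpha/\sigma^2$, as in [1].

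The two notions of solution agree under the hypotheses of [1]. The entropy inequality gives $\langle g-a,G\rangle\le C+\|G\|^2/8$ for $G\in C_c$, so $g-a\in L^2$. Then $P_t^\lambda(g-a)$ is the variational solution, and an integration by parts gives the weak formulation of [1].

**(ii)** Here $B\le C\alpha_nV$. So $B/(1+\lambda_n)\le CV^2/n\le C\delta_n$.

**(iii)** We have $\delta_n=n^{-\min(1,\gamma-2)+o(1)}$. The second term of $\varepsilon_n(\lambda)$ is $O(n^{-|\beta-1|})$ if $\beta\ne1$, and zero if $\beta=1$. This gives the upper bound. Each entry is attained, as follows.

* For $g\equiv1/2$ the process is stationary, and the error is of order $n^{-1/2}$.

* Suppose $0<|\beta-1|<\min(1/2,\gamma-2)$. Take $g=\mathbf 1_{u<0}$ and $G=\mathbf 1_{[0,1]}$. By (3.9),
$$|\langle(P_t^{\lambda_n}-P_t^\lambda)g,G\rangle|\asymp n^{-|\beta-1|}.$$
Theorem 2(c), applied with $\lambda_n$, shows that all other errors are of smaller order.

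* Take $\alpha=1$, $\beta=0$ and $\gamma<3$. Then $-A_n$ is the Fourier multiplier
$$\psi_n(\xi)=n^2\sum_{z\in\mathbb Z}p(z)(1-\cos(z\xi/n))\le D\xi^2.$$
For $1\le|\xi|\le2$, the terms with $|z|>n$ show that $D\xi^2-\psi_n(\xi)\ge cn^{2-\gamma}$. For nonzero $g=G\in C_c^\infty$, Plancherel's formula gives a bias of at least $c'n^{2-\gamma}-O(1/n)$. ∎

### Corollary 4

Here $\lambda_n=\lambda=\alpha/2$ and $\varepsilon_n\le C/n$. Constants may depend on $t$ and $u$. Let $\|f\|\le1$, $H=P_t^\lambda f$ and $e=P^n_t\Pi f-\Pi H$. Theorem 1 gives $\|e\|\le C/n$.

Apply (4.11) with $\chi(r)=(1-1/r)e^{t(1-1/r)}$ on $(0,1]$. This gives
$$\|A_nP^n_t\Pi f-L^\lambda H\|\le C/n.$$
By (3.6), applied to $H$ and $L^\lambda H$, the function $H$ is bounded in $H^4(\mathbb R\setminus\{0\})$. Taylor's formula then gives
$$\|A_n\Pi H-L^\lambda H\|_{L^2(\mathbb R\setminus[-1/n,1/n])}\le C/n.$$

So on each half-line, $e$ and its second difference quotient have $L^2$ norm $O(1/n)$. The discrete Sobolev inequality gives $\|e\|_\infty\le C/n$. Since $H$ is Lipschitz on each half-line,
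$$|P_t^n\Pi f(u)-P_t^\lambda f(u)|\le C/n.$$

Let $\xi$ be uniform on $[0,1)$ and independent of $X_t$. Taking the supremum over $f$, the density of $(X_t+\xi)/n$ is within $C/n$ in $L^2$ of the density of $P_t^\lambda(u,\cdot)$. The argument for (5.1) bounds their $L^1$ distance by $Cn^{-1}\log^{1/4}n$. Removing $\xi$ moves the point by at most $1/n$ within the same half-line. ∎

## 7. Proof of Theorem 5

By Theorem 2, we only need to find $\lim n\mathcal C_n$.

**Separating the slow bonds.** Let $\mathcal C^0$ be the conductance when $\alpha_n=0$. For admissible $\phi$, the vanishing of the layer means gives
$$E(\mathbf 1_{x_d\ge0}+\phi)=E^\circ(\phi)+(1-\alpha_n)\ell^{1-d}p_*\big(1+\phi(y^*)-\phi(x^*)\big)^2+\alpha_n\big(m+E^\times(\phi)\big).$$
Here $E^\times$ is the energy of all crossing bonds with rates $p$. By (3.2), $0\le E^\times(\phi)\le C\ell E^\circ(\phi)$. Hence
$$m\alpha_n+(1-\alpha_n)\mathcal C^0\le\mathcal C_n\le m\alpha_n+(1+C\alpha_n\ell)\mathcal C^0.$$
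If $\alpha=\infty$, we are done. Otherwise $\alpha_n\ell\to0$, and it remains to show that $n\mathcal C^0\to\nu c_*$.

**A formula for $\mathcal C^0$.** For $\theta\in[-\pi,\pi]^{d-1}\setminus\{0\}$ and square-summable $f:\{0,1,\dots\}\to\mathbb C$, put
$$E_\theta(f)=\sum_zp(z)\sum_{j\ge0}|e^{i\theta\cdot z'}f(j+z_d)-f(j)|^2,\qquad\mathfrak g_k(\theta)=\sup_{f\neq0}\frac{|f(k)|^2}{E_\theta(f)}.$$
The path argument (P), applied to $e^{i\theta\cdot x'}f(x_d)$, gives
$$|\theta|^2\|f\|_{\ell^2}^2+\|f(\cdot+1)-f\|_{\ell^2}^2\le CE_\theta(f),\qquad\text{and so}\qquad\sup_k\mathfrak g_k(\theta)\le C/|\theta|.\tag{7.1}$$
The number $\mathfrak g_k(\theta)$ is a diagonal entry of the inverse of the operator associated with $E_\theta$. It is therefore continuous for $\theta\ne0$.

Expand an admissible $\phi$ in tangential Fourier modes. On the upper half-lattice, for $y_d=k$,
$$\sup_\phi\frac{\phi(y)^2}{\ell^{d-1}E^\circ(\phi)}=r_\ell(k):=\ell^{1-d}\sum_{\theta}\mathfrak g_k(\theta),$$
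where $\theta$ runs over the nonzero points of $(2\pi/\ell)\mathbb Z^{d-1}\cap(-\pi,\pi]^{d-1}$. The map $x\mapsto-e_d-x$ exchanges the half-lattices and preserves the rates $p$. Minimizing over the two values $\phi(x^*)$ and $\phi(y^*)$ gives the series law
$$\mathcal C^0=\frac{\ell^{1-d}}{1/p_*+r_\ell(y_d^*)+r_\ell(-1-x_d^*)}.\tag{7.2}$$

**Dimension $d\ge3$.** By continuity and (7.1), the Riemann sums $r_\ell(k)$ converge to $(2\pi)^{1-d}\int\mathfrak g_k(\theta)\,d\theta$. By Fourier inversion in $x'$, this is the diagonal Green function of the half-space walk at height $k$. So (7.2) gives the result.

**Dimension $d=2$.** Put $b=\sqrt{\det D}$. We claim that for fixed $k$,
$$\mathfrak g_k(\theta)\sim\frac1{b|\theta|}\qquad(\theta\to0).\tag{7.3}$$
Given this, $r_\ell(k)\sim(\log\ell)/(\pi b)$. Then (7.2) gives $\mathcal C^0\sim\pi b/(2\ell\log\ell)$, as required.

To prove (7.3), set
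$$\zeta=\frac{b|\theta|+i\theta D_{12}}{D_{22}},\qquad\kappa_z=i\theta z_1-\zeta z_2.$$
Direct computation gives
$$\sum p\,\kappa_z^2=0,\qquad\sum p\,\kappa_zz_2=-b|\theta|,\qquad\frac{\sum p\,|\kappa_z|^2}{1-e^{-2\operatorname{Re}\zeta}}=\frac{2b|\theta|\operatorname{Re}\zeta}{1-e^{-2\operatorname{Re}\zeta}}\sim b|\theta|.\tag{7.4}$$

For the lower bound, take $f(j)=e^{-\zeta j}$. Since $\operatorname{Re}\kappa_z\le0$, we have $|e^{\kappa_z}-1|\le|\kappa_z|$. So $E_\theta(f)\le(1+o(1))b|\theta|$, while $|f(k)|\to1$.

For the upper bound we may assume that $p$ has finite range. Indeed, deleting long jumps increases $\mathfrak g_k$, and the truncated matrices converge to $D$.

Let $E_\theta(f)=1$ and $H=\sum_{j\ge0}f(j)e^{-\bar\zeta j}$, where bars now denote complex conjugation. By (7.1), the increments of $f$ are $O(1)$, $\|f\|_\infty=O(|\theta|^{-1/2})$, and $H=O(|\theta|^{-3/2})$. Therefore, uniformly in $f$,
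$$\begin{aligned}I_z&:=\sum_{j\ge0}\big(e^{i\theta z_1}f(j+z_2)-f(j)\big)e^{-\bar\zeta j}\\&=(e^{-\bar\kappa_z}-1)H-e^{-\bar\kappa_z}\sum_{0\le j<z_2}f(j)e^{-\bar\zeta j}\\&=-\bar\kappa_zH-z_2f(k)+O(1).\end{aligned}$$
By the first two identities in (7.4),
$$\sum p\,\bar\kappa_zI_z=b|\theta|f(k)+O(|\theta|).$$
By Cauchy–Schwarz and the third identity, the left side has modulus at most $(1+o(1))(b|\theta|)^{1/2}$. Thus $|f(k)|^2\le(1+o(1))/(b|\theta|)$, which proves (7.3). ∎
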